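\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Generic Torelli for Brill--Noether loci]{Generic Torelli theorems for Brill--Noether loci and Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
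\maketitle

\small
\noindent\textbf{Abstract.} We count the linear series on a general Brill--Noether special curve. For every $r\geq 2$, and for negative Brill--Noether number in a range where $g$ may be quadratic in $d$, we find a component of $\cM^r_{g,d}$ whose general member has exactly one $g^r_d$, or exactly two if $d=g-1$. The range includes the Brill--Noether divisors. As an application, we compute the generic degree of the period map of every Severi variety of plane curves with negative Brill--Noether number. It equals $1$, with two exceptions where it equals $2$.
\normalsize

\section{Introduction}\label{sec01}

By Torelli's theorem, a smooth complex projective curve $C$ is determined by its polarized Jacobian. If $C$ comes with a map of degree $d$ to $\bP^r$, one can ask whether the Jacobian determines the map as well. This amounts to counting the points of the scheme $W^r_d(C)$ of line bundles of degree $d$ with at least $r+1$ sections.

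The answer depends on the Brill--Noether number
\[
\rho(g,r,d)=g-(r+1)(g-d+r).
\]
For $0\leq\rho\leq g$ and a general curve of genus $g$, the scheme $W^r_d(C)$ has dimension $\rho$, and for $\rho=0$ its length is Castelnuovo's number \cite{ACGH85}. For $\rho<0$ the curves with a $g^r_d$ form a proper closed subset $\cM^r_{g,d}\subset\cM_g$, the Brill--Noether locus. Here the period map $(C,A)\mapsto JC$ on pairs with $A\in W^r_d(C)$ is known to be generically finite in many cases. These include nodal plane curves \cite{Ser84}, the case $\rho=-1$ \cite{EH89}, and the components constructed by Pflueger \cite{Pfl13,Pfl23}.

This paper is about its generic degree. For $r=1$ the degree is one, by a theorem of Arbarello and Cornalba \cite{AC81}. For $r\geq2$, uniqueness is known on certain very special curves, such as smooth plane curves and complete intersections \cite{CL84}. Our first main result treats all ranks and includes values of $\rho$ close to zero. By Serre duality we may assume $d\leq g-1$.

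\begin{theorem}\label{Thm:BN}
Let $r\geq 2$, $d\leq g-1$ and $\rho(g,r,d)<0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $2d\geq g+4r-3$;
\item[(ii)] $d\geq 2r+2$ and $d^2>4(r-1)(g+r-2)$.
\end{enumerate}
Then $\cM^r_{g,d}$ has an irreducible component whose general member $C$ has the following property. If $d<g-1$, then $W^r_d(C)$ is one reduced point. If $d=g-1$, then it consists of two reduced points, exchanged by Serre duality.
\end{theorem}

Brill--Noether loci can be reducible \cite{HT25}. We make no claim about their other components, or about the dimension of the one found here. Condition (i) is equivalent to
\begin{equation}\label{eqn:rhorange}
-\rho\leq (r-1)(g-d+r-2)+1.
\end{equation}
It therefore holds for $\rho=-1$, where $\cM^r_{g,d}$ is an irreducible divisor \cite{EH89,Ste98}.

\begin{corollary}\label{Cor:divisor}
Let $r\geq2$, $d\leq g-1$ and $\rho(g,r,d)=-1$. The general curve in the Brill--Noether divisor $\cM^r_{g,d}$ has exactly one $g^r_d$ if $d<g-1$, and exactly two if $d=g-1$.
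\end{corollary}

To prove the theorem we compute one fiber of the map $(C,A)\mapsto C$ as a scheme. The curve is chosen on a K3 surface, and the tools are the vector bundles of Lazarsfeld and Mukai \cite{Laz86,GL87,Muk87}. The closest earlier work is that of Auel, Haburcak and Knutsen \cite{AHK24}, who use the same surfaces to prove the maximal Brill--Noether loci conjecture. Under a hypothesis they call decomposition rigidity, they decide which other numerical types $g^{r'}_{d'}$ occur on the curve. Also related is Lelli-Chiesa's theorem \cite{LC15} on lifting to the surface the series that compute the Clifford index. We need to identify all series of the given type, whether or not they compute the Clifford index, and to show that they are infinitesimally rigid. Both statements follow from the equality case of a single bound for globally generated sheaves.

For plane curves the numerical restrictions can be removed. Let $V_{d,g}$ be the Severi variety of irreducible nodal plane curves of degree $d$ and geometric genus $g$. It is irreducible by Harris's theorem \cite{Har86}. The Jacobian of the normalization defines a period map
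\[
\Phi_{d,g}:V_{d,g}/\PGL_3\longrightarrow\cA_g .
\]
Our second main result gives its degree.

\begin{theorem}\label{Thm:Severi}
Let $2\leq g\leq\binom{d-1}{2}$ and $\rho(g,2,d)=3d-2g-6<0$. Then $\Phi_{d,g}$ has generic degree $2$ for $(d,g)=(6,7)$ and $(7,8)$, and generic degree $1$ otherwise. Outside these two cases, any integral plane curve of degree $d$ that is birational to a general $\Gamma\in V_{d,g}$ is projectively equivalent to $\Gamma$.
\end{theorem}

For smooth plane curves this is classical. When $g$ is large compared with $d$, related results on pencils of minimal degree are due to Coppens and Kato \cite{CK90,Cop91}. We know of no earlier treatment of all $(d,g)$. Our proof passes from genus $g$ to genus $g+1$ by computing the fiber over a boundary point of $\overline{\cM}_{g+1}$. The idea of finding the degree of a period map from a boundary fiber goes back to the work on the Prym map in \cite{DS81,FS82}.

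\medskip
Section \ref{sec02} recalls what we need about linear series and K3 surfaces. Section \ref{sec03} gives a numerical criterion on a K3 surface for uniqueness and rigidity of a linear series. In Section \ref{sec04} we construct surfaces satisfying it. Section \ref{sec05} contains the degeneration argument and the proofs of the main theorems.

\section{Background materials}\label{sec02}

We work over $\bC$ and write line bundles additively.

\subsection{Brill--Noether schemes}\label{SubSec:BN}
Let $\cC\to T$ be a flat projective family of integral nodal curves of arithmetic genus $g$. The rank one torsion-free sheaves with Euler characteristic $d+1-g$ on its fibers are parametrized by the compactified Picard scheme, which is proper over $T$ \cite{AK80}. \'Etale locally there is a universal sheaf, whose cohomology is computed by a complex of vector bundles $K^0\to K^1$. The minors of size $\rk K^0-r$ define a closed subscheme $W^r_d(\cC/T)$. It is supported on the sheaves with $h^0\geq r+1$, and its formation commutes with base change.

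At a line bundle $A$ with $h^0(A)=r+1$, the tangent space to $W^r_d(C)$ consists of the first order deformations of $A$ to which all sections extend. For smooth $C$ it is the annihilator of the image of the Petri map
\[
H^0(A)\otimes H^0(K_C-A)\longrightarrow H^0(K_C),
\]
see \cite[Ch.~IV]{ACGH85}.

\begin{lemma}\label{Lem:open}
For each $e$, the set of $t\in T$ such that $W^r_d(C_t)$ is finite of length at most $e$ is open.
\end{lemma}
\begin{proof}
A proper morphism is finite over a neighborhood of any point with finite fiber. Apply Nakayama's lemma to the direct image of the structure sheaf.
\end{proof}

\begin{remark}\label{Rem:finite}
Suppose that $C$ is smooth of positive genus and $W^r_d(C)$ is finite. Then $W^r_{d-1}(C)$ is empty, since for $B\in W^r_{d-1}(C)$ the bundles $B+x$, $x\in C$, would form a curve in $W^r_d(C)$. Hence every $A\in W^r_d(C)$ is base point free and has $h^0(A)=r+1$.
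\end{remark}

\subsection{Severi varieties}
Let $U_{d,g}$ be the moduli space of morphisms $f:C\to\bP^2$, where $C$ is smooth of genus $g$ and $f$ is birational onto a curve of degree $d$. We use the following results of Severi, Zariski, Arbarello--Cornalba and Harris. See \cite{Har86}, \cite[Ch.~XXI, \S10]{ACG11} and \cite[\S4.7]{Ser06}.

\begin{theorem}\label{Thm:Harris}
Let $0\leq g\leq\binom{d-1}2$.
\begin{enumerate}
\item $U_{d,g}$ is irreducible of dimension $3d+g-1$, and its general member is the normalization of a nodal curve.
\item Any node of a nodal plane curve can be smoothed in the plane while the other nodes are preserved.
\end{enumerate}
\end{theorem}

\subsection{K3 surfaces}
Let $S$ be a K3 surface with an ample class $H$. For $D\in\Pic S$ put $\chi(D)=D^2/2+2$. Write $D\leq D'$ if $D'-D$ is effective or zero, and set
\[
\cP=\{D\in\Pic S: D^2\geq0,\ D\cdot H>0\}.
\]
Classes in $\cP$ are effective by Riemann--Roch. By the Hodge index theorem, $\cP$ is closed under addition, and any two of its elements have nonnegative product. The same theorem shows that $R\cdot R'>0$ whenever $H=R+R'$ with $R,R'$ effective and nonzero.

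\begin{theorem}[Saint-Donat \cite{SD74}]\label{Thm:SD}
Let $D$ be nef with $D^2>0$. Then $H^1(D)=H^2(D)=0$. The system $|D|$ is base point free unless there is a class $\Sigma$ with $\Sigma^2=0$ and $\Sigma\cdot D=1$. If it is base point free and $D^2\geq4$, then it maps $S$ birationally onto its image, unless $D$ is divisible by $2$ or there is a class $\Sigma$ with $\Sigma^2=0$ and $\Sigma\cdot D=2$.
\end{theorem}

\subsubsection{Simple sheaves}
For a coherent sheaf $F$ put $s(F)=\chi(F)-\rk F$. Riemann--Roch and Serre duality give \cite{Muk87}
\begin{equation}\label{eqn:mukai}
2\dim\Hom(F,F)-\dim\Ext^1(F,F)=2\rk(F)\,s(F)-c_1(F)^2 .
\end{equation}
Suppose that $F$ is simple, that is, $\Hom(F,F)=\bC$, and that $\rk F$ and $s(F)$ are positive. Then
\begin{equation}\label{eqn:simple}
\chi(F)=\rk F+s(F)\leq \rk(F)\,s(F)+1\leq\chi(c_1(F)).
\end{equation}
In particular $c_1(F)^2\geq0$. If $\chi(F)=\chi(c_1(F))$, then $\rk F=1$ or $s(F)=1$.

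\subsubsection{Lazarsfeld--Mukai bundles}
For base point free $D$ with $D^2>0$, define a vector bundle $E_D$ by
\begin{equation}\label{eqn:ED}
0\to\cO_S(-D)\to H^0(D)^*\otimes\cO_S\to E_D\to0 .
\end{equation}
It is globally generated of rank $\chi(D)-1\geq2$. It has $h^0(E_D)=\chi(D)$ and no higher cohomology.

Let $C\in|H|$ be smooth of genus $g$, and let $B$ be a line bundle on $C$ such that $B$ and $K_C-B$ are globally generated. Let $E_{C,B}$ be the dual of the kernel of $H^0(B)\otimes\cO_S\to B$. By \cite{Laz86} there is an exact sequence
\begin{equation}\label{eqn:LM}
0\to H^0(B)^*\otimes\cO_S\to E_{C,B}\to \cO_C(K_C-B)\to0 .
\end{equation}
The bundle $E_{C,B}$ is globally generated and has no higher cohomology. Its invariants are $c_1=H$, $\rk=h^0(B)$ and $s=h^1(B)$. By \eqref{eqn:mukai}, it is not simple if $h^0(B)h^1(B)>g$.

\section{Special linear series on curves in a K3 surface}\label{sec03}

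\begin{definition}\label{Def:min}
A \emph{strictly minimal splitting} of the ample class $H$ is an expression $H=L+M$ such that:
\begin{enumerate}
\item $L$ and $M$ are linearly independent, base point free, and of positive square;
\item $m:=L\cdot M\geq4$;
\item if $H=D+D'$ with $D,D'\in\cP$ and $\{D,D'\}\neq\{L,M\}$, then $D\cdot D'>m$.
\end{enumerate}
\end{definition}

Fix such a splitting for the rest of this section. Put $H^2=2g-2$, $a=\chi(L)$ and $b=\chi(M)$. Then $a,b\geq3$ and $a+b=g+3-m$. For any smooth $C\in|H|$, the vanishing of $H^1(-M)$ and $H^1(-L)$ gives
\[
H^0(L|_C)=H^0(L),\qquad H^0(M|_C)=H^0(M).
\]
These spaces have dimensions $a$ and $b$, and $L|_C+M|_C=K_C$.

\begin{theorem}\label{Thm:K3}
Assume $ab>g$, and let $C\in|H|$ be any smooth curve.
\begin{enumerate}
\item A line bundle $B$ on $C$ with $h^0(B)h^1(B)>g$ satisfies
\[
h^0(B)+h^1(B)\leq a+b .
\]
If equality holds and $h^0(B),h^1(B)\geq3$, then $B$ is $L|_C$ or $M|_C$.
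\item The bundles $L|_C$ and $M|_C$ are not isomorphic, and their Petri maps are surjective.
\end{enumerate}
\end{theorem}

\subsection{A bound for globally generated sheaves}
We first extend condition (3) to sums with several terms. The device of absorbing the remainder one curve at a time also appears in \cite{AHK24}.

\begin{lemma}\label{Lem:num}
Let $k\geq2$ and $D_1,\dots,D_k\in\cP$ with $\sum D_i\leq H$. Then $\sum\chi(D_i)\leq a+b$. Equality implies $k=2$ and $\{D_1,D_2\}=\{L,M\}$.
\end{lemma}
\begin{proof}
Suppose first that $\sum D_i=H$. Each $H-D_i$ lies in $\cP$, so
\[
\sum\chi(D_i)=g-1+2k-\frac12\sum D_i\cdot(H-D_i)
\leq g-1-\frac{k(m-4)}2\leq g+3-m .
\]
If equality holds, then each $D_i$ is $L$ or $M$, and linear independence gives the conclusion.

Now suppose that $R=H-\sum D_i\neq0$. Since $R\cdot\sum D_i>0$, some component $\Gamma$ of an effective divisor in the class $R$ has $\Gamma\cdot D_i>0$ for some $i$. As $\Gamma^2\geq-2$, we have $D_i+\Gamma\in\cP$ and $\chi(D_i+\Gamma)\geq\chi(D_i)$. Equality here requires $\Gamma^2=-2$ and $\Gamma\cdot D_i=1$, in which case $D_i+\Gamma$ is not nef.

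Replace $D_i$ by $D_i+\Gamma$ and repeat until $R=0$. This proves the inequality. If it were an equality, every step would preserve $\sum\chi(D_i)$, and the final classes would be $L$ and $M$. But the class produced by the last step would not be nef, a contradiction.
\end{proof}

Call a sheaf $F$ \emph{admissible} if it is nonzero, torsion-free and globally generated, and $\Hom(F,\cO_S)=0$. The last condition is equivalent to $H^2(F)=0$. Nonzero torsion-free quotients of admissible sheaves are admissible. The next lemma is a form of the basic construction in \cite{Laz86}.

\begin{lemma}\label{Lem:endo}
Let $F$ be admissible. Then $H\cdot c_1(F)>0$ and $h^0(F)>\rk F$. If $F$ is not simple, there are an endomorphism $\varphi$ of $F$ and subsheaves
\[
\varphi(F)\subset N'\subset N
\]
of $F$, all three of the same rank, such that $N'$ and $Q=F/N$ are admissible and $H^0(N')=H^0(N)$. In particular,
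\begin{equation}\label{eqn:split}
h^0(F)\leq h^0(N')+h^0(Q),\qquad c_1(N')+c_1(Q)\leq c_1(F).
\end{equation}
\end{lemma}
\begin{proof}
Let $n=\rk F$. The determinant of $n$ generically independent sections shows that $c_1(F)\geq0$. If $c_1(F)=0$, these sections trivialize $F^{**}$, contrary to $\Hom(F,\cO_S)=0$. If $h^0(F)=n$, then $F$ itself is trivial, which is again impossible.

Suppose that $F$ is not simple. The characteristic polynomial of an endomorphism has constant coefficients. Subtracting an eigenvalue from a nonscalar endomorphism, we obtain $\varphi$ of generic rank strictly between $0$ and $n$. Let $N$ be the saturation of $\varphi(F)$, and let $N'$ be the subsheaf generated by $H^0(N)$. Both $\varphi(F)$ and $Q$ are admissible, being nonzero torsion-free quotients of $F$. In particular $\varphi(F)\subset N'$. Since $N'/\varphi(F)$ is torsion, $\Hom(N',\cO_S)$ injects into $\Hom(\varphi(F),\cO_S)=0$. So $N'$ is admissible.
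\end{proof}

\begin{prop}\label{Prop:bound}
For every admissible $F$ there are $k\geq1$ and $D_1,\dots,D_k\in\cP$ such that
\[
\sum D_i\leq c_1(F),\qquad h^0(F)+h^1(F)\leq\sum\chi(D_i).
\]
If $H^1(F)=0$ and $F$ is not simple, one can take $k\geq2$.
\end{prop}
\begin{proof}
We use induction on $H\cdot c_1(F)$. Since $\Ext^1(F,\cO_S)=H^1(F)^*$, there is a universal extension
\[
0\to H^1(F)\otimes\cO_S\to F'\to F\to0 .
\]
Its connecting map $H^1(F)\to H^1(F)\otimes H^2(\cO_S)$ is an isomorphism. Together with $H^1(\cO_S)=0$, this shows that $F'$ is admissible, that $H^1(F')=0$, and that $h^0(F')=h^0(F)+h^1(F)$. We may therefore assume $H^1(F)=0$.

Now $s(F)=h^0(F)-\rk F>0$. If $F$ is simple, take $k=1$ and $D_1=c_1(F)$, and use \eqref{eqn:simple}. Otherwise apply Lemma \ref{Lem:endo}. The sheaves $N'$ and $Q$ have smaller degree than $F$, so induction provides a collection of classes for each. By \eqref{eqn:split}, the two collections together have the required properties.
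\end{proof}

\subsection{The equality case}

\begin{prop}\label{Prop:extremal}
Let $E$ be admissible and not simple, with $c_1(E)=H$ and $H^1(E)=0$. Then $h^0(E)\leq a+b$. If equality holds and $\rk E,\,s(E)\geq3$, there is an exact sequence
\begin{equation}\label{eqn:extremal}
0\to\cO_S(D')\to E\to E_D\to0,\qquad\{D,D'\}=\{L,M\}.
\end{equation}
\end{prop}
\begin{proof}
Take $\varphi,N',N,Q$ as in Lemma \ref{Lem:endo}. Choose collections of classes for $N'$ and $Q$ as in Proposition \ref{Prop:bound}, and list them together as $D_1,\dots,D_k$. By Lemma \ref{Lem:num},
\[
h^0(E)\leq h^0(N')+h^0(Q)\leq\sum\chi(D_i)-h^1(N')-h^1(Q)\leq a+b .
\]

Assume that equality holds. Then $H^1(N')=H^1(Q)=0$, each collection has one member, and $\{D_1,D_2\}=\{L,M\}$. This is true for every choice of the collections, so $N'$ and $Q$ are simple by the last assertion of Proposition \ref{Prop:bound}. Since $D_1+D_2=H$, we have
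\[
c_1(N')=c_1(N)=D_1,\quad c_1(Q)=D_2,\quad \chi(N')=\chi(D_1),\quad\chi(Q)=\chi(D_2).
\]
Thus $N/N'$ has finite length. Also $\chi(N)=\chi(E)-\chi(Q)=\chi(N')$, so $N=N'$.

Let $F$ be $N$ or $Q$, and let $X=c_1(F)$. Equality holds in \eqref{eqn:simple}, so $\rk F=1$ or $s(F)=1$. If $\rk F=1$, then $F$ has finite colength in $\cO_S(X)$ and the same Euler characteristic, so $F=\cO_S(X)$. If $s(F)=1$, the kernel of $H^0(F)\otimes\cO_S\to F$ is reflexive of rank one, hence is $\cO_S(-X)$. The induced map $H^0(F)^*\to H^0(X)$ has kernel $\Hom(F,\cO_S)=0$, and both spaces have dimension $\chi(X)$. So $F\cong E_X$.

If $N$ and $Q$ were both line bundles, we would have $\rk E=2$. If both were of the form $E_X$, we would have $s(E)=2$. So one of them is $\cO_S(D')$ and the other is $E_D$, where $\{D,D'\}=\{L,M\}$.

If $N=\cO_S(D')$, we are done. Suppose that $N=E_D$. The map $\varphi:E\to N$ has generic rank $\rk N\geq2$, so it does not factor through the line bundle $Q$. Its restriction to the simple sheaf $N$ is therefore a nonzero scalar. Hence $E\cong E_D\oplus\cO_S(D')$, which again gives \eqref{eqn:extremal}.
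\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:K3}]
(1) Removing a base point of $B$ or of $K_C-B$ preserves one of the numbers $h^0(B),h^1(B)$ and increases the other by one. By Clifford's theorem this can be done only finitely often. We reach a bundle $B'$ such that $B'$ and $K_C-B'$ are globally generated and $h^0(B')h^1(B')>g$. Proposition \ref{Prop:extremal}, applied to $E_{C,B'}$, gives
\[
h^0(B)+h^1(B)\leq h^0(B')+h^1(B')\leq a+b .
\]

If equality holds, then $B'=B$. If moreover $h^0(B),h^1(B)\geq3$, then $E_{C,B}$ fits into \eqref{eqn:extremal}. Comparing ranks gives $h^0(B)=\chi(D)$, and hence $h^1(B)=\chi(D')$. By Riemann--Roch, $\deg B=\deg D|_C$. Since $\Hom(\cO_S(D'),\cO_S)=0$, the sequence \eqref{eqn:LM} shows that the composition
\[
\cO_S(D')\to E_{C,B}\to\cO_C(K_C-B)
\]
is nonzero. It induces a nonzero map $D'|_C\to K_C-B$ between line bundles of the same degree. So $B\cong D|_C$.

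(2) Suppose that $L|_C\cong M|_C$. Then $L-M$ is a nonzero class of $H$-degree zero, so $H^0(L-M)=0$. Also $H^1(L-M-H)=H^1(-2M)=0$. Hence $(L-M)|_C$ has no sections, a contradiction.

The restriction $H^0(H)\to H^0(K_C)$ is surjective. It therefore remains to prove that $H^0(L)\otimes H^0(M)\to H^0(H)$ is surjective. Dualizing \eqref{eqn:ED} and twisting by $M$ identifies the cokernel with
\[
H^1(E_L^*(M))\cong\Ext^1(\cO_S(M),E_L)^* .
\]
So we must show that every extension
\begin{equation}\label{eqn:ext}
0\to E_L\to E\to\cO_S(M)\to0
\end{equation}
splits.

The outer terms are globally generated and have no higher cohomology, so the same is true of $E$. We have $c_1(E)=H$, $\rk E=a$ and $s(E)=b$. As $ab>g$, formula \eqref{eqn:mukai} shows that $E$ is not simple. Hence $E$ also fits into \eqref{eqn:extremal}. Comparing ranks gives $\chi(D)=a$, so $D'^2=M^2$ and $D'\cdot H=M\cdot H$.

By \eqref{eqn:ED}, the group $\Hom(\cO_S(D'),E_L)$ injects into $H^1(-L-D')=0$. The composition $\cO_S(D')\to E\to\cO_S(M)$ is therefore nonzero. The two line bundles have the same degree, so it is an isomorphism. Thus \eqref{eqn:ext} splits.
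\end{proof}

\section{Examples: K3 surfaces of Picard number two}\label{sec04}

Let $(g,r,d)$ satisfy the hypotheses of Theorem \ref{Thm:BN}. We construct a strictly minimal splitting with $a=r+1$ and $b=g-d+r$. Note that $3\leq a\leq b$ and $ab>g$.

\subsection{The lattice}
Let $\Lambda=\bZ L\oplus\bZ M$, where
\[
L^2=\ell:=2r-2,\qquad M^2=n:=2b-4,\qquad L\cdot M=m:=d-2r+2 .
\]
This is the lattice $\Lambda^r_{g,d}$ of \cite{AHK24}. The class $H=L+M$ has $H^2=2g-2$ and $H\cdot L=d$. Put
\[
\Delta=m^2-\ell n=d^2-4(r-1)(g-1).
\]
The two hypotheses of Theorem \ref{Thm:BN} become
\[
\text{(i)}\quad (L-M)^2\leq-4;\qquad\qquad
\text{(ii)}\quad m\geq4\ \text{ and }\ \Delta>\ell^2 .
\]
In case (i) we have $m-2\geq(\ell+n)/2\geq\sqrt{\ell n}\geq2$, so $\Delta\geq4m-4$. Thus $m\geq4$ and $\Delta>4$ in both cases.

The lattice $\Lambda$ is even of signature $(1,1)$, so it is the Picard lattice of a projective K3 surface $S$ \cite[Cor.~2.9]{Mor84}. After a change of sign and reflections in $(-2)$-classes, we may assume that $H$ is nef. Define $\cP$ as before. It is the set of nonzero classes in the closed positive cone, and it contains $L$ and $M$.

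If the coordinates of $X,Y\in\Lambda$ form a matrix of determinant $k$, then
\begin{equation}\label{eqn:gram}
(X\cdot Y)^2=X^2Y^2+k^2\Delta .
\end{equation}

\begin{lemma}\label{Lem:lattice}
Condition (3) of Definition \ref{Def:min} holds.
\end{lemma}
\begin{proof}
Let $H=D+D'$ be another decomposition in $\cP$. A class in $\cP$ has at least one positive coordinate. After exchanging $D$ and $D'$ if necessary, we can therefore write
\[
D=(1+i)L-jM,\qquad D'=(1+j)M-iL,
\]
with $i,j\geq0$ not both zero.

Assume (i). If $i>j$, then $(1+j)(M-L)=D'+(i-j-1)L$ lies in $\cP$, contrary to $(L-M)^2<0$. The case $j>i$ is excluded in the same way. So $i=j\geq1$, and
\[
D\cdot D'=m-i(i+1)(L-M)^2>m .
\]

Assume (ii). If $j=0$, then \eqref{eqn:gram} gives $(D'\cdot L)^2\geq\Delta>\ell^2$. Hence
\[
D\cdot D'=(1+i)\,D'\cdot L>D'\cdot L+i\ell=m .
\]
If $j\geq1$, then $D\cdot L\geq0$ gives $(1+i)\ell\geq m$. By \eqref{eqn:gram},
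\[
(D\cdot D')^2\geq(1+i+j)^2\Delta>(1+i)^2\ell^2\geq m^2 . \qedhere
\]
\end{proof}

\subsection{Positivity}

\begin{prop}\label{Prop:example}
The class $H$ is ample, and $H=L+M$ is a strictly minimal splitting. If $X\in\{L,M\}$ has $X^2=2$, then $|X|$ maps a general $C\in|H|$ birationally onto a plane curve.
\end{prop}
\begin{proof}
Let $\{X,Y\}=\{L,M\}$, and suppose that $\Gamma$ is an irreducible curve with $\Gamma\cdot X<0$. Then $\Gamma^2=-2$, and $\Gamma\cdot Y>0$ because $H$ is nef. Thus
\[
(X-\Gamma)^2\geq X^2,\qquad (Y+\Gamma)^2\geq Y^2 .
\]
These two classes have positive product with $X$ and $Y$ respectively, so they lie in $\cP$. Their sum is $H$, and their product is at most $m$. By Lemma \ref{Lem:lattice}, $X-\Gamma=Y$.

Now $\Gamma\cdot X-\Gamma\cdot Y=\Gamma^2=-2$, so $\Gamma\cdot X=-1$ and $\Gamma\cdot Y=1$. Since $\Gamma=X-Y$, this means $\ell=n=m-1$, which contradicts (i). Under (ii) it gives $2\ell+1>\ell^2$, so $\ell=2$ and $m=3$, again a contradiction. Hence $L$ and $M$ are nef. No curve is orthogonal to both, so $H$ is ample.

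If $\Sigma^2=0$, then $(\Sigma\cdot D)^2$ is a multiple of $\Delta>4$ for every $D\in\Lambda$, by \eqref{eqn:gram}. So $\Sigma\cdot D$ is never $1$ or $2$. By Theorem \ref{Thm:SD}, the classes $L,M,H$ are base point free. Since $H$ is primitive, $|H|$ maps $S$ birationally onto its image.

Finally, if $X^2=2$, then $|X|$ defines a map $S\to\bP^2$ of degree two. Let $\iota$ be its involution. The system $|H|$ separates $x$ from $\iota(x)$ for general $x$, so a general $C\in|H|$ is not $\iota$-invariant. Such a curve maps birationally onto its image.
\end{proof}

\section{Computing the generic degree}\label{sec05}

\subsection{Brill--Noether loci}\label{SubSec:proofBN}

\begin{proof}[Proof of Theorem \ref{Thm:BN} and Corollary \ref{Cor:divisor}]
Let $C\in|H|$ be a smooth curve on the surface of Section \ref{sec04}. Every $B\in W^r_d(C)$ has $h^0(B)\geq a$ and $h^1(B)\geq b$. By Theorem \ref{Thm:K3}(1), it is $L|_C$ or $M|_C$. These bundles have degrees $d$ and $2g-2-d$. By Theorem \ref{Thm:K3}(2) and Section \ref{SubSec:BN}, the scheme $W^r_d(C)$ is reduced. It has one point if $d<g-1$, and two distinct, Serre dual points if $d=g-1$.

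Take any component of $\cM^r_{g,d}$ through $[C]$. By Lemma \ref{Lem:open}, the nonempty scheme $W^r_d$ of its general member has length at most $1$ if $d<g-1$, and at most $2$ if $d=g-1$. In the second case, the fixed locus of Serre duality on $W^r_d(\cC/T)$ is proper over the base $T$ of a versal deformation of $C$. It is empty over $[C]$, hence over a neighborhood. So the general member has two distinct points in $W^r_d$.

The corollary follows from \eqref{eqn:rhorange} and the irreducibility of the Brill--Noether divisor.
\end{proof}

\begin{remark}
Theorem \ref{Thm:K3}(1) also shows that the general curve of this component has no $g^{r'}_{d'}$ with $\rho(g,r',d')<0$ and $d'-2r'<d-2r$.
\end{remark}

\subsection{The fiber over a boundary point}
Say that $(d,g)$ has \emph{property $(\ast)$} if $W^2_d(C)$ is one reduced point for a general $(C,f)\in U_{d,g}$. By Lemma \ref{Lem:open} and Theorem \ref{Thm:Harris}(1), it is enough to check this for a single member of $U_{d,g}$.

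\begin{prop}\label{Prop:boundary}
If $(d,g)$ has property $(\ast)$ and $2\leq g<\binom{d-1}2$, then $(d,g+1)$ has property $(\ast)$.
\end{prop}
\begin{proof}
Let $(C,f)\in U_{d,g}$ be general, and put $A=f^*\cO(1)$. Choose a node of $f(C)$, with preimages $p,q$. Let $\nu:C\to C_0$ identify $p$ with $q$. Then $f$ factors through $C_0$, and we write $A_0$ for the pullback of $\cO(1)$ to $C_0$.

Smooth the chosen node by Theorem \ref{Thm:Harris}(2), and normalize the resulting family along the other nodes. This gives a flat family with special fiber $C_0$, whose general fiber is the source of a map in $U_{d,g+1}$. By Lemma \ref{Lem:open}, it suffices to show that $W^2_d(C_0)$ is the reduced point $A_0$.

By Remark \ref{Rem:finite}, $W^2_{d-1}(C)$ is empty and $h^0(A)=3$. In particular $H^0(A_0)=H^0(A)$. So if $\lambda:A_p\to A_q$ is the gluing isomorphism that defines $A_0$, then
\begin{equation}\label{eqn:glue}
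\sigma(q)=\lambda\sigma(p)\qquad\text{for all }\sigma\in H^0(A).
\end{equation}

Let $F\in W^2_d(C_0)$. If $F$ is not locally free, then $F=\nu_*B$ with $B\in W^2_{d-1}(C)$, which is impossible. If $F$ is locally free, then $\nu^*F\cong A$ and every section of $A$ descends to $F$. Some section is nonzero at $p$, so \eqref{eqn:glue} shows that the gluing of $F$ is $\lambda$. Thus $F\cong A_0$.

Now consider a deformation of $A_0$ over $\bC[\epsilon]/(\epsilon^2)$ to which all sections extend. Its pullback to $C$ is a tangent vector to $W^2_d(C)$, hence is trivial. The deformation is therefore obtained from the constant deformation of $A$ by a gluing $(1+c\epsilon)\lambda$, with $c\in\bC$. Choose $\sigma$ with $\sigma(p)\neq0$, and let $\sigma+\epsilon\sigma'$ be an extension of it. The gluing condition gives
\[
\sigma'(q)=\lambda\sigma'(p)+c\lambda\sigma(p).
\]
Applying \eqref{eqn:glue} to $\sigma'$, we get $c=0$. So the tangent space to $W^2_d(C_0)$ is zero.
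\end{proof}

\subsection{Severi varieties}

\begin{proof}[Proof of Theorem \ref{Thm:Severi}]
The hypotheses force $d\geq5$. The only pairs with $g\leq d+1$ are $(5,5)$, $(5,6)$, $(6,7)$ and $(7,8)$. For $r=2$, condition (ii) reads $d\geq6$ and $d^2>4g$. Whenever Section \ref{sec04} applies, Proposition \ref{Prop:example} shows that a general $C\in|H|$, mapped by $|L|$, is a member of $U_{d,g}$. Its scheme $W^2_d(C)$ was computed in Section \ref{SubSec:proofBN}.

\smallskip
\noindent\emph{The case $d\geq6$, $g\geq d+2$.}
For fixed $d$, the smallest such genus with $\rho<0$ is
\[
g_0=\max\{d+2,\ \lfloor 3d/2\rfloor-2\}.
\]
We have $d^2>4g_0$, so $(d,g_0)$ has property $(\ast)$. By Proposition \ref{Prop:boundary}, so does $(d,g)$ for all $g_0\leq g\leq\binom{d-1}2$.

\smallskip
\noindent\emph{The case $d=5$.}
Let $C$ be the normalization of a quintic with one node. Projection from the node gives a base point free pencil $B$ of degree $3$. By the Castelnuovo--Severi inequality, $C$ is not hyperelliptic and $B$ is its only $g^1_3$. By the base point free pencil trick, the kernel of the Petri map of $B$ is $H^0(K_C-2B)$. This has dimension at most one, because $\deg(K_C-2B)=2$. The source and target have dimensions $6$ and $5$, so the Petri map is surjective. Hence $W^2_5(C)\cong W^1_3(C)$ is one reduced point. Thus $(5,5)$ has property $(\ast)$, and by Proposition \ref{Prop:boundary} so does $(5,6)$.

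\smallskip
In all these cases, let $\Gamma\in V_{d,g}$ be general, with normalization $C$. Every plane model of $C$ of degree $d$ is given by a basis of $H^0(A)$, where $A$ is the only point of $W^2_d(C)$. It is therefore projectively equivalent to $\Gamma$. By Torelli's theorem, $\Phi_{d,g}$ has generic degree $1$.

\smallskip
\noindent\emph{The cases $(6,7)$ and $(7,8)$.}
Here $d=g-1$ and (ii) holds. As in Section \ref{SubSec:proofBN}, a general $(C,f)\in U_{d,g}$ has exactly two nets, namely $A=f^*\cO(1)$ and $K_C-A$. Both are complete and base point free by Remark \ref{Rem:finite}.

Since $M^2=2$, Proposition \ref{Prop:example} shows that the second net is birational on a general $C\in|H|$. It is therefore birational on a general member of $U_{d,g}$. So Serre duality defines a birational involution of $U_{d,g}/\PGL_3$, and the second model of a general member is again nodal.

A projective equivalence between the two models would give a nontrivial automorphism of $C$. But the curves $C$ depend on $3d+g-9=4g-12$ moduli, whereas curves with a nontrivial automorphism depend on at most $2g-1$. For $g=7,8$ the first number is larger. Hence the two models are inequivalent, and $\Phi_{d,g}$ has generic degree $2$.
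\end{proof}

\end{document}
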